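\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\Ptop}{P_{\rm top}}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Anosov Realization on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Quas proved that every H\"older potential of zero pressure
over a hyperbolic automorphism of the two-torus is, up to conjugacy and
cohomology, the geometric potential of an area-preserving Anosov
diffeomorphism with H\"older derivative. We give a short proof which uses
neither a Markov partition nor an atlas. The conjugacy is obtained by
recording the equilibrium measure swept out by two loops as they are
translated around the torus, and then correcting a H\"older density.
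\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $T$ of $\T^2$ is Anosov if $DT$ preserves two continuous
transverse line fields $E^u$ and $E^s$, expanding the first and contracting
the second at uniform exponential rates. By work of Franks, Newhouse and
Manning, such a map is topologically conjugate to a hyperbolic automorphism
$L$ (see \cite[Section 18.6]{KH}). The conjugacy is rarely differentiable,
since a differentiable one must preserve the multipliers of all periodic
orbits. The unstable multipliers are recorded by the cohomology class of the
\emph{geometric potential}
$$
\phi^u_T=-\log|D_uT|,
$$
where $D_uT$ is the restriction of $DT$ to $E^u$. It is natural to ask which
classes occur.

One restriction comes from the \emph{topological pressure} $\Ptop(T,\phi)$,
the supremum of $h_m(T)+\int\phi\,d m$ over invariant probability measures
$m$. For H\"older $\phi$ exactly one measure attains this supremum, and it is
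called the \emph{equilibrium state} of $\phi$. If $T$ is $C^{1+H}$, meaning
$C^{1+\alpha}$ for some $\alpha\in(0,1)$, then $\phi^u_T$ is H\"older and has
pressure zero. The main theorem of Kucherenko and Quas says that there is no
other restriction, even among area-preserving maps.

\begin{thm}[{\cite[Theorem 1]{KQ}}]\label{thm:main}
Suppose that $L$ is a hyperbolic automorphism of $\T^2$, that $\phi$ is a
H\"older function with $\Ptop(L,\phi)=0$, and that $\mu$ is its equilibrium
state. There is a homeomorphism $h$ of $\T^2$, homotopic to the identity, for
which $T=h\circ L\circ h^{-1}$ is a $C^{1+H}$ Anosov diffeomorphism and
\begin{itemize}
\item $h_*\mu=\Leb$, so that $T$ preserves area and $h$ conjugates $(L,\mu)$
to $(T,\Leb)$;
\item $-\log|D_uT|\circ h=\phi+u\circ L-u$ for some H\"older function $u$.
\end{itemize}
\end{thm}

The closest earlier result is Cawley's description \cite{C} of the
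$L$-invariant $C^{1+H}$ structures on the torus; see also \cite{PRF}, and
\cite{As} for flows. Both \cite{C} and \cite{KQ} code $L$ by a Markov
partition and use the thermodynamic formalism of the resulting shift to build
a new smooth structure. In \cite{KQ} the derivatives of the transition maps,
and then of $L$, are computed on the shift by means of Radon--Nikodym
derivatives of homoclinic translations, Ruelle's product structure and
$g$-measures. Each derivative must then be shown to agree across the
boundaries of the partition and to descend to a H\"older function on the
torus.

We work on the universal cover instead, where none of these verifications is
needed. From thermodynamic formalism we use only that $\mu$ is mixing and
satisfies Bowen's Gibbs bounds. The proof rests on two observations.
\begin{enumerate}
\item In the eigencoordinates of $L$, the function
$\exp\sum_{k=-n}^{n-1}\phi\circ L^k$ is a function of $x$ times a function of
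$y$, up to a factor which converges as $n\to\infty$. It follows that $\mu$ has
a H\"older density with respect to a product measure on the whole plane. The
distribution functions of the two factors form a single global chart, and in
this chart $L$ is \emph{linear}.
\item Translate a loop made of one unstable and one stable segment. The
$\mu$-measure that it sweeps out is a $C^{1+H}$ function in the global chart,
and its partial derivatives have constant signs. Two such loops give a
diffeomorphism which descends to the standard torus.
\end{enumerate}
Moser's argument then turns the image of $\mu$ into Lebesgue measure. We thus
arrive at the standard torus with its standard area, whereas the constructions
in \cite{C,KQ} end with an abstract smooth structure.

Several ingredients are borrowed. Integrating Gibbs measures to obtain smooth
coordinates is Cawley's idea, and measures of rectangles serve as local
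coordinates in \cite{KQ}. As in \cite{KQ}, we get H\"older continuity of the
inverse chart from the Gibbs bounds, and we finish with bounded distortion and
Liv\v{s}ic's theorem. The product structure of $\mu$ and the form of its
density are classical \cite{Ru,Ha,Le}, and Climenhaga \cite{Cl} derived a
version with bounded measurable density from the Gibbs bounds. The measure
swept out by a loop is the flux familiar from symplectic topology. Our
contribution is the short derivation in (1) and the use of flux in (2) to
replace the atlas.

In the last section we shorten the deduction of the other main result of
\cite{KQ}, which settles the $C^{1+H}$ form of a question of F.~Rodriguez
Hertz.

\begin{thm}[{\cite[Theorem 2]{KQ}}]\label{thm:app}
Some homotopy class contains two area-preserving $C^{1+H}$ Anosov
diffeomorphisms $T_1,T_2$ of $\T^2$ which are not $C^1$ conjugate, although
$\Ptop(T_1,t\phi^u_{T_1})=\Ptop(T_2,t\phi^u_{T_2})$ for every $t\in\R$.
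\end{thm}

\section{Preliminary Results}

We choose linear coordinates in which $\T^2=\R^2/\Lambda$ for a lattice
$\Lambda$ of covolume one, and
$$
L(x,y)=(\pm\lambda x,\pm\lambda^{-1}y),\qquad \lambda>1,
$$
the two signs being independent. Distances between points are taken in the
maximum norm. Functions and measures on $\T^2$ are identified with their
$\Lambda$-periodic lifts. On the plane, the terms H\"older and $C^{1+H}$ are
meant locally, measures are locally finite, and convergence of measures is
tested on compactly supported continuous functions. We write $A\asymp B$ if
$A/B$ lies between two positive constants that are independent of the points
and times involved.

Call $g\colon\R^2\to\R^2$ \emph{equivariant} if $g(p+\ell)=g(p)+\ell$ for all
$\ell\in\Lambda$. An equivariant local homeomorphism stays at bounded distance
from the identity. It is therefore proper, hence a covering of the plane,
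hence a homeomorphism. It induces a homeomorphism of $\T^2$ homotopic to the
identity.

\subsection{Gibbs Bounds and Coboundaries}

Let $S_n\phi=\sum_{k=0}^{n-1}\phi\circ L^k$. We quote two classical theorems.

\begin{thm*}[Bowen {\cite{Bo}; see \cite[Section 20.3]{KH}}]
Let $\phi$ be H\"older on $\T^2$ and let $P=\Ptop(L,\phi)$. The equilibrium
state $\mu$ of $\phi$ is mixing, and for each sufficiently small $\epsilon>0$,
$$
\mu\{q: d(L^kq,L^kp)<\epsilon\text{ for }0\le k<n\}\asymp e^{S_n\phi(p)-nP}.
$$
\end{thm*}

\begin{thm*}[Liv\v{s}ic; see {\cite[Theorem 19.2.1]{KH}}]
A H\"older function on $\T^2$ whose sum over every periodic orbit of $L$
vanishes equals $u\circ L-u$ for some H\"older function $u$.
\end{thm*}

Fix a small $\epsilon$ and put
$I_n=(-\epsilon\lambda^{-n},\epsilon\lambda^{-n})$. The points whose orbits
stay $\epsilon$-close to that of $p$ from time $-i$ to time $j$ form the
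rectangle $p+I_j\times I_i$. Since $\mu$ is invariant and $\phi$ is bounded,
Bowen's estimate becomes
\begin{equation}\label{eq:gibbs}
\mu(p+I_j\times I_i)\asymp\exp\sum_{k=-i}^{j-1}\big(\phi(L^kp)-P\big),
\qquad i,j\ge0 .
\end{equation}
In particular $\mu$ has full support. It has no atoms, because an ergodic
measure with an atom is carried by a periodic orbit.

\subsection{Correction of a H\"older Density}

The next lemma involves no dynamics and is a weak form of a theorem of
Dacorogna and Moser \cite{DM}. For completeness we prove it by running Moser's
flow \cite{Mo} along a family of smoothings, as is done with the heat kernel
in \cite{ASV}.

\begin{lem}\label{lem:moser}
If $r$ is a positive H\"older function on $\T^2$ with integral one, there is
an equivariant $C^{1+H}$ diffeomorphism $g$ with $\det Dg=r$. In particular,
$g_*(r\,\Leb)=\Leb$.
\end{lem}

\begin{proof}
Mollifying the indicator function of a fundamental parallelogram gives a
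smooth compactly supported $\eta\ge0$ with
$\sum_{\ell\in\Lambda}\eta(z+\ell)=1$. For $0<t\le1$ define smooth periodic
functions
$$
r_t(p)=\int r(p-tz)\,\eta(z)\,dz,\qquad j_t(p)=\int r(p-tz)\,z\,\eta(z)\,dz .
$$
Then $r_1=1$, $r_t\ge\min r$, $r_t\to r$ as $t\to0$, and
$\partial_tr_t+\dv j_t=0$. Let $g_s$ be the flow of $V_t=j_t/r_t$ from time
$s>0$ to time $1$. It is equivariant, and Liouville's formula gives
$\det Dg_s=r_s$.

Let $\alpha\in(0,1)$ be a H\"older exponent of $r$. Spatial derivatives of
$r_t$ and $j_t$ of order $i=1,2$ can be moved onto the kernels $\eta$ and
$z\eta$ at the cost of a factor $t^{-i}$. The differentiated kernels have
integral zero, so $r(p-tz)$ may then be replaced by
$r(p-tz)-r(p)=O(t^\alpha)$. Hence $V_t=O(1)$ and $D^iV_t=O(t^{\alpha-i})$, and
interpolation gives $\|V_t\|_{C^{1+\alpha/2}}=O(t^{\alpha/2-1})$. This is
integrable on $(0,1]$, so by Gronwall's inequality the maps $g_s-\mathrm{id}$
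are bounded in $C^{1+\alpha/2}$. Along a sequence $s\to0$, the maps $g_s$
therefore converge in $C^1$ to an equivariant $C^{1+\alpha/2}$ map $g$ with
$\det Dg=r>0$. Such a map is a diffeomorphism.
\end{proof}

\section{Anosov realization}

Throughout this section $L$, $\phi$ and $\mu$ are as in
Theorem~\ref{thm:main}, so that $P=0$ in \eqref{eq:gibbs}. We construct the
global chart, then the conjugacy, and finally identify the geometric
potential.

\subsection{Definition of a global chart}

For a function $G$ on the plane let
$$
\Delta G(x,y)=G(x,y)-G(x,0)-G(0,y)+G(0,0).
$$
Since $L$ is diagonal, $\Delta(G\circ L)=(\Delta G)\circ L$. We set
$$
\varrho=\exp\sum_{k\in\Z}(\Delta\phi)\circ L^k .
$$

\begin{lem}\label{lem:product}
The function $\varrho$ is positive, H\"older and $L$-invariant on $\R^2$, and
there are measures $\nu_1,\nu_2$ on $\R$ such that
$\mu=\varrho\cdot(\nu_1\times\nu_2)$.
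\end{lem}

\begin{proof}
Let $\alpha$ be a H\"older exponent of $\phi$. Then $\Delta\phi$ is uniformly
$\alpha$-H\"older and $|\Delta\phi(x,y)|\le C\min(|x|,|y|)^\alpha$. On a
bounded set the $k$th term of the series is thus $O(\lambda^{-\alpha|k|})$,
and its values at $p$ and $q$ differ by at most a constant times
$$
\min\big(\lambda^{-\alpha|k|},\ \lambda^{\alpha|k|}|p-q|^\alpha\big)
\le\lambda^{-\alpha|k|/3}|p-q|^{\alpha/3}.
$$
So the series converges locally uniformly to a H\"older function. Shifting the
index shows that $\varrho\circ L=\varrho$.

We will use twice that a nonzero limit $\omega$ of product measures is a
product measure. Indeed, the identity
$\omega(\beta\otimes\gamma)\,\omega(\beta_0\otimes\gamma_0)
=\omega(\beta\otimes\gamma_0)\,\omega(\beta_0\otimes\gamma)$
for test functions on $\R$ passes to the limit, and we may fix
$\beta_0,\gamma_0\ge0$ with $\omega(\beta_0\otimes\gamma_0)=1$.

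Let $\sigma_n=\sum_{k=-n}^{n-1}\phi\circ L^k$ and
$m_n=\lambda^{2n}e^{\sigma_n}\Leb$. By \eqref{eq:gibbs},
$$
\lambda^{2n}e^{\sigma_n(p)}\asymp
\frac{\mu(p+I_n\times I_n)}{\Leb(I_n\times I_n)} .
$$
The right side is the density of the convolution of $\mu$ with the uniform
distribution on $I_n\times I_n$, and these convolutions tend to $\mu$. Hence a
subsequence of $(m_n)$ converges to a measure $m=\theta\mu$ on $\T^2$ with
$\theta\asymp1$.

The measure $e^{-\Delta\sigma_n}m_n$ is a product, since its density is a
constant times $e^{\sigma_n(x,0)}e^{\sigma_n(0,y)}$. As
$e^{\Delta\sigma_n}\to\varrho$ locally uniformly, $\varrho^{-1}m$ is a
product. Because $L$ is diagonal, so is
$L^k_*(\varrho^{-1}m)=\varrho^{-1}L^k_*m$ for every $k$. Finally, mixing gives
$L^k_*m=(\theta\circ L^{-k})\mu\to m(\T^2)\,\mu$ as $k\to\infty$. Therefore
$\varrho^{-1}\mu$ is a product.
\end{proof}

The measures $\nu_1,\nu_2$ have full support because $\mu$ does. They also
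have no atoms. To see this, note that sets of small diameter have uniformly
small $\mu$-measure, and that any vertical or horizontal segment is made
arbitrarily short by a power of $L$. Such segments are therefore $\mu$-null.
With integrals understood as oriented, the functions $F_i(t)=\int_0^td\nu_i$
are thus continuous and strictly increasing. Our chart is
$$
(X,Y)=\Phi(x,y)=\big(F_1(x),F_2(y)\big).
$$

For $p=(x,y)$ in a bounded set, each of $\varrho(p)$, $\nu_1(x+I_0)$ and
$\nu_2(y+I_0)$ is $\asymp1$. For such $p$ and all $n\ge0$,
Lemma~\ref{lem:product} and \eqref{eq:gibbs} give
\begin{equation}\label{eq:factors}
\nu_1(x+I_n)\asymp e^{S_n\phi(p)},\qquad
\nu_2(y+I_n)\asymp e^{S_n\phi(L^{-n}p)} .
\end{equation}
Since $F_1$ is uniformly continuous on bounded sets, it follows that
$e^{S_n\phi}\to0$ uniformly on $\T^2$. So $S_N\phi\le-1$ for some $N$, and
there are $C,\delta>0$ with
\begin{equation}\label{eq:decay}
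e^{-n\|\phi\|_\infty}\le e^{S_n\phi}\le Ce^{-\delta n}\qquad(n\ge0).
\end{equation}

\begin{lem}\label{lem:chart}
The map $\Phi$ is a homeomorphism of $\R^2$, both $\Phi$ and $\Phi^{-1}$ are
H\"older, and $\Phi\circ L\circ\Phi^{-1}$ is linear.
\end{lem}

\begin{proof}
The map $L$ preserves $\varrho^{-1}\mu=\nu_1\times\nu_2$, and the factors of a
nonzero product measure are unique up to reciprocal constants. Hence there is
$\kappa>0$ such that, with the same signs as in $L$,
$$
F_1(\pm\lambda x)=\pm\kappa F_1(x),\qquad
F_2(\pm\lambda^{-1}y)=\pm\kappa^{-1}F_2(y).
$$
Strict monotonicity forces $\kappa>1$, so each $F_i$ maps $\R$ onto $\R$. Thus
$\Phi$ is a homeomorphism conjugating $L$ to a linear map. Since $I_n$ has
length $2\epsilon\lambda^{-n}$, \eqref{eq:factors} and \eqref{eq:decay} show
that on bounded sets
$$
c\,|t-t'|^{\|\phi\|_\infty/\log\lambda}\le|F_i(t)-F_i(t')|
\le C'|t-t'|^{\delta/\log\lambda}
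$$
for some $c,C'>0$. These are the two H\"older estimates.
\end{proof}

\subsection{Construction of the conjugacy}

The chart $\Phi$ need not be equivariant. We now replace it by an equivariant
map which defines the same smooth structure.

\begin{lem}\label{lem:conjugacy}
There is an equivariant homeomorphism $h$ of $\R^2$ such that $h_*\mu=\Leb$
and $H=h\circ\Phi^{-1}$ is a $C^{1+H}$ diffeomorphism.
\end{lem}

\begin{proof}
Denote the signed $\mu$-measure of a rectangle by
$$
[x,x';y,y']=\int_x^{x'}\!\!\int_y^{y'}\varrho(s,t)\,d\nu_2(t)\,d\nu_1(s).
$$
This is additive in each of the two intervals and is unchanged by lattice
translations. For $v=(a,b)\in\Lambda$ define
\begin{equation}\label{eq:flux}
\begin{split}
f_v(x,y)&=[0,x;y,y+b]-[-a,0;0,y]\\
        &=[0,x;0,b]-[x-a,x;0,y].
\end{split}
\end{equation}
The two lines agree: by additivity their difference is
$[0,x;b,y+b]-[-a,x-a;0,y]$, and these two rectangles differ by the translation
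$v$. Figure~\ref{fig:flux} shows the meaning of $f_v$.

\begin{figure}[ht]
\begin{tikzpicture}[font=\small]
\fill[gray!30] (2.4,0) rectangle (2.9,1.6);
\draw[very thick] (0,0) node[below]{$(x-a,y)$} -- (2.4,0) node[below]{$(x,y)$}
  -- (2.4,1.6) node[left]{$(x,y+b)$};
\draw[dashed] (2.4,0) -- (2.9,0) -- (2.9,1.6);
\node at (2.65,0.8) {$+$};
\begin{scope}[xshift=6cm]
\fill[gray!30] (0,0) rectangle (2.4,0.5);
\draw[very thick] (0,0) node[below]{$(x-a,y)$} -- (2.4,0) node[below]{$(x,y)$}
  -- (2.4,1.6) node[left]{$(x,y+b)$};
\draw[dashed] (0,0.5) -- (2.4,0.5) -- (2.4,2.1);
\node at (1.2,0.25) {$-$};
\end{scope}
\end{tikzpicture}
\caption{The bold path projects to a loop in $\T^2$. When it moves right or
up, $f_v$ changes by the signed $\mu$-measure of the shaded rectangle.}
\label{fig:flux}
\end{figure}

In the chart $\Phi$ we have $d\nu_1=dX$ and $d\nu_2=dY$. Differentiating the
first line of \eqref{eq:flux} in $X$ and the second in $Y$ gives
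$$
\frac{\partial f_v}{\partial X}=\int_y^{y+b}\varrho(x,t)\,d\nu_2(t),\qquad
\frac{\partial f_v}{\partial Y}=-\int_{x-a}^{x}\varrho(s,y)\,d\nu_1(s).
$$
These are H\"older functions of $(x,y)$ because $\varrho$, $F_1$ and $F_2$ are
H\"older. By Lemma~\ref{lem:chart} they are also H\"older functions of
$(X,Y)$. The first has the sign of $b$ and the second has the sign of $-a$.

Choose $v=(a,b)$ and $v'=(a',b')$ in $\Lambda$ with $a,b,b'>0>a'$, and let
$f=(f_v,f_{v'})$. At every point the Jacobian matrix of $f\circ\Phi^{-1}$ has
the sign pattern
$$
\begin{pmatrix}+&-\\+&+\end{pmatrix},
$$
so its determinant is positive. Hence $f\circ\Phi^{-1}$ is a $C^{1+H}$ local
diffeomorphism, and $f$ is an open map.

By \eqref{eq:flux}, the increments of $f_v$ along horizontal and vertical
segments are $[x,x';y,y+b]$ and $-[x-a,x;y,y']$, and both are unchanged by
lattice translations. So for $\ell\in\Lambda$ the difference $f(p+\ell)-f(p)$
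does not depend on $p$. It is then additive in $\ell$, and equals $B\ell$ for
a linear map $B$ of $\R^2$. If a nonzero linear functional $\xi$ vanished on
the range of $B$, then $\xi\circ f$ would be periodic and would attain a
maximum, which is impossible for an open map. Thus $B$ is invertible. The map
$h_0=B^{-1}\circ f$ is an equivariant local homeomorphism, hence a
homeomorphism, and $h_0\circ\Phi^{-1}$ is a $C^{1+H}$ diffeomorphism.

The measure $\Phi_*\mu$ has the positive H\"older density
$\varrho\circ\Phi^{-1}$. By change of variables, $(h_0)_*\mu$ also has a
positive H\"older density $r$. Since $h_0$ is equivariant, $r$ is periodic and
has integral one over $\T^2$. We take $h=g\circ h_0$ with $g$ from
Lemma~\ref{lem:moser}.
\end{proof}

\subsection{Hyperbolicity and the geometric potential}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ and $H$ be as in Lemma~\ref{lem:conjugacy}. By Lemma~\ref{lem:chart},
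$$
T=h\circ L\circ h^{-1}=H\circ(\Phi\circ L\circ\Phi^{-1})\circ H^{-1}
$$
is a $C^{1+H}$ diffeomorphism. It descends to $\T^2$ because $h$ is
equivariant, and it preserves $h_*\mu=\Leb$.

Let $E^u$ and $E^s$ be the images under $DH$ of the horizontal and vertical
directions. They are transverse H\"older line fields, tangent to the
$h$-images of horizontal and of vertical lines. Each of these two families of
curves is preserved by $\Lambda$ and by $T$, so both fields descend to $\T^2$
and are $DT$-invariant. Write $D_uT$ and $D_sT$ for the restrictions of $DT$
to them. Since $h=H\circ\Phi$ is H\"older, so is the function
$\psi=-\log|D_uT|\circ h$ on $\T^2$.

For $p=(x,y)$ consider the curve $W_n(p)=h(p+I_n\times\{0\})$. It is the image
under $H$ of a horizontal segment of length $\nu_1(x+I_n)$. By
\eqref{eq:factors},
$$
\operatorname{length}W_n(p)\asymp e^{S_n\phi(p)}
$$
for $p$ in a bounded fundamental domain, and hence for all $p$ by
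equivariance. The map $T^n$ sends $W_n(p)$ onto $W_0(L^np)$, whose length is
$\asymp1$. At a point $h(q)$ of $W_n(p)$ it stretches the curve by
$e^{-S_n\psi(q)}$. This factor is $\asymp e^{-S_n\psi(p)}$, since $\psi$ is
H\"older and $|L^kq-L^kp|\le\epsilon\lambda^{k-n}$ for $0\le k<n$. Comparing
the two lengths, we obtain
\begin{equation}\label{eq:compare}
|D_uT^n(h(p))|=e^{-S_n\psi(p)}\asymp e^{-S_n\phi(p)} .
\end{equation}

By \eqref{eq:compare} and \eqref{eq:decay}, $E^u$ is expanded at a uniform
exponential rate. As $T$ preserves area and the angle between $E^u$ and $E^s$
is bounded below, $|D_sT^n|\asymp|D_uT^n|^{-1}$. So $T$ is Anosov, with
unstable bundle $E^u$.

Finally, \eqref{eq:compare} says that the sums $S_n(\psi-\phi)$ are uniformly
bounded. Going repeatedly around a periodic orbit shows that $\psi-\phi$ sums
to zero on it. By Liv\v{s}ic's theorem, $\psi-\phi=u\circ L-u$ with $u$
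H\"older.
\end{proof}

\section{Application to smooth conjugacy}

The following lemma and the example after it come from \cite{KQ}, where the
lemma is proved for continuous potentials by counting separated sets. Only the
H\"older case is needed, and it follows at once from \eqref{eq:gibbs}.

\begin{lem}\label{lem:pressure}
Let $M(p)=2p$ on $\T^2$. Then $\Ptop(L,\phi\circ M)=\Ptop(L,\phi)$ for every
H\"older function $\phi$.
\end{lem}

\begin{proof}
Integrating \eqref{eq:gibbs} over $p\in\T^2$, with $i=0$ and $j=n$, gives
$\lambda^{-n}\asymp e^{-nP}\int e^{S_n\phi}\,d\Leb$. These integrals therefore
determine the pressure. They do not change when $\phi$ is replaced by
$\phi\circ M$, because $M$ commutes with $L$ and preserves $\Leb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
In the standard coordinates $(x_1,x_2)$ on $\R^2/\Z^2$, take
$L=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Since
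$L^3-I=2L$, the only orbit of least period three consists of
$q=(\frac12,0)$, $(\frac12,\frac12)$ and $(0,\frac12)$. Let $\phi_1$ be
$\cos2\pi x_1$ minus its pressure, and let $\phi_2=\phi_1\circ M$. By
Lemma~\ref{lem:pressure}, $\Ptop(L,t\phi_1)=\Ptop(L,t\phi_2)$ for all $t$, and
both sides vanish at $t=1$.

Theorem~\ref{thm:main} provides area-preserving $C^{1+H}$ Anosov
diffeomorphisms $T_1,T_2$ homotopic to $L$ with
$\Ptop(T_i,t\phi^u_{T_i})=\Ptop(L,t\phi_i)$. The unstable multiplier of the
unique orbit of least period three of $T_i$ has modulus $e^{-S_3\phi_i(q)}$.
Since $S_3\phi_2(q)-S_3\phi_1(q)=4$, these multipliers differ, which rules out
a $C^1$ conjugacy.
\end{proof}

\end{document}
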